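# A one-step proof of the degree law for community modulated recursive trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Fan, Fraiman and Nobel proved that the degree distribution of a community modulated recursive tree converges to a mixture of geometric laws. We prove this by expanding one square and applying the Cauchy–Schwarz inequality. The proof treats all degrees at once, for any number of types. It gives almost sure convergence and a finite-$n$ bound that does not depend on the parameters. Two supplementary sections treat their weighted and preferential variants, the maximal degree and the height.

## 1. The theorem and earlier proofs

Fix a probability vector $(p_1,\dots,p_K)$ and a stochastic matrix $(q_{ij})$. The *community modulated recursive tree* (CMRT) starts from a tree on $K$ *roots*, one of each type. Vertices $K+1,K+2,\dots$ then arrive one at a time. Using fresh randomness, each newcomer

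1. takes type $j$ with probability $p_j$;
2. selects a type $i$ with probability $q_{ji}$;
3. becomes the child of a uniformly chosen existing vertex of type $i$.

As in [1], edges between roots are not parent–child edges.

In the tree with $n$ vertices, let $N_k(n)$ be the number of vertices with $k$ children. Let $X_{i,n}(k)$ be the number of these that have type $i$, and let $m_i(n)\ge1$ be the total number of vertices of type $i$. Put
$$
b_i=\sum_j p_jq_{ji},
$$
the probability that a newcomer's parent has type $i$. If $p_i>0$, put
$$
r_i=\frac{b_i}{p_i},\qquad \pi_i(k)=\frac1{1+r_i}\Big(\frac{r_i}{1+r_i}\Big)^k\qquad(k\ge0,\ 0^0=1).
$$

**Theorem 1.** *For every type $i$ with $p_i>0$ and every $n\ge K$,*
$$
\mathbb E\sum_{k\ge0}\big(X_{i,n}(k)-m_i(n)\,\pi_i(k)\big)^2\le 8n. \tag{1}
$$
*For every $k\ge0$, almost surely and hence in probability,*
$$
\frac{N_k(n)}n\longrightarrow\sum_{i:\,p_i>0}p_i\,\pi_i(k). \tag{2}
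$$

The canonical model of [1] has $K=2$, $p_1=p\in(0,1]$ and $q_{11}=q_{22}=q\in[0,1]$. There
$$
r_1=q+\frac{(1-p)(1-q)}p,\qquad r_2=q+\frac{p(1-q)}{1-p},
$$
and the second term of (2) is absent when $p=1$. So Theorem 1 contains the main theorem of [1] (Theorem 3.1 of the arXiv version) and its $K$-type form (Theorem 3.5), including all boundary cases.

### Earlier proofs

The proof in [1] embeds the tree in a population dependent branching process. It establishes martingale limits and uniform concentration for that process. It then cuts time into exponentially short intervals and estimates "good" and "bad" births in each.

The shortest alternative I know is the standard recursion method. One proves that the random attachment rates converge and replaces them by their limits. One then inducts on $k$, controlling the noise and the replacement error at each stage. Jordan [2] does this for a typed preferential attachment model using a stochastic approximation lemma, and his argument adapts to the CMRT. The older form of the method combines asymptotics of the expected counts with a separate concentration inequality [3].

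Antunes, Banerjee, Bhamidi and Pipiras [4] obtain geometric degree laws for typed uniform attachment through local weak limits. Ben-Hamou, Broutin and Cazaux [5] prove almost sure convergence for a family of two-type sublinear models that includes the canonical CMRT. They use measure-valued stochastic approximation and a coupling of nonlinear Markov processes.

### What is new

The main contribution is the proof in Section 2, together with the bound (1). We centre the counts at the *random* vector $m_i(n)\pi_i$. The drift of the centred vector is then exactly linear, and only the sign of its random coefficient matters. This removes all three stages of the recursion method: there is no approximation of rates, no induction on $k$, and no stochastic approximation or concentration lemma. The order $n$ in (1) is optimal, since for $K=1$ the number of leaves has variance asymptotic to $n/12$ [6].

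The one-step equation for degree counts goes back to Na and Rapoport [7]. Bounding a squared norm by discarding a nonpositive cross term is the device in Blackwell's approachability theorem [8].

Sections 3 and 4 are not needed for Theorem 1.

## 2. Proof of Theorem 1

Fix a type $i$ with $a:=p_i>0$, and drop the index $i$. Work in $\ell^2(\{0,1,2,\dots\})$, with standard basis $\delta_0,\delta_1,\dots$ and the shift isometry $S\delta_k=\delta_{k+1}$. The geometric law satisfies $(a+b)\pi(0)=a$ and $(a+b)\pi(k+1)=b\pi(k)$. In vector form,
$$
a(\delta_0-\pi)=-b(S\pi-\pi). \tag{3}
$$

Let $Y_n=X_n-m(n)\pi$, and let $\mathcal F_n$ be the history up to time $n$. The increment $\Delta=Y_{n+1}-Y_n$ is the sum of at most two contributions:

- $\delta_0-\pi$, if the newcomer has type $i$. Given $\mathcal F_n$, this has probability $a$.
- $\delta_{k+1}-\delta_k$, if its parent has type $i$ and had $k$ children. Given $\mathcal F_n$, this has probability $bX_n(k)/m(n)$.

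A difference of two probability vectors has norm at most $\sqrt2$, so $\|\Delta\|^2\le8$. By linearity of expectation and (3),
$$
\mathbb E[\Delta\mid\mathcal F_n]
=a(\delta_0-\pi)+\frac b{m(n)}(SX_n-X_n)
=\frac b{m(n)}(SY_n-Y_n).
$$
Cauchy–Schwarz gives $\langle Y_n,SY_n\rangle\le\|Y_n\|^2$. Therefore
$$
\mathbb E\big[\|Y_{n+1}\|^2\mid\mathcal F_n\big]
\le\|Y_n\|^2+\frac{2b}{m(n)}\langle Y_n,SY_n-Y_n\rangle+8
\le\|Y_n\|^2+8 .
$$
Since $\|Y_K\|^2=\|\delta_0-\pi\|^2\le2$, this proves (1).

By (1), $\sum_j\mathbb E\|Y_{j^2}/j^2\|^2<\infty$, so $Y_{j^2}/j^2\to0$ almost surely. Between times $j^2$ and $(j+1)^2$ the vector $Y_n$ moves by $O(j)$. Hence $Y_n/n\to0$ almost surely.

The newcomers' types are i.i.d., so $m(n)/n\to a$, and thus $X_n/n\to a\pi$ almost surely. A type with $p_i=0$ has only one vertex. Summing over types gives (2). ∎

## 3. The weighted and preferential variants

Two further models are defined in [1]. In both, the newcomer has type $j$ with probability $p_j$.

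- **Weighted model.** It attaches to a given vertex of type $i$ with probability $\omega_{ji}/\sum_l\omega_{jl}m_l(n)$, where all $\omega_{ji}>0$.
- **Preferential model.** It selects type $i$ with probability $q_{ji}$. Within that type, a vertex with $k$ children is chosen with probability proportional to $k+\alpha_{ji}$, where all $\alpha_{ji}>0$.

For $p_i>0$ define, in the two models respectively,
$$
f_i(k)=\sum_j\frac{p_j\omega_{ji}}{\sum_l\omega_{jl}p_l},
\qquad
f_i(k)=\sum_j\frac{p_jq_{ji}(k+\alpha_{ji})}{b_i+\alpha_{ji}p_i},
$$
and set
$$
\pi_i(k)=\frac1{1+f_i(k)}\prod_{l=0}^{k-1}\frac{f_i(l)}{1+f_i(l)}. \tag{4}
$$

**Theorem 2.** *In both models, with $\pi_i$ given by (4), the limit (2) holds almost surely. The bound (1) holds with $8$ replaced by a constant depending on the parameters.*

In the weighted model, (4) is geometric. In the preferential model it is $\delta_0$ if $b_i=0$. Otherwise, writing $f_i(k)=\nu_i(k+\alpha_i)$, it equals
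$$
\frac1{\nu_i}\,\frac{\Gamma(k+\alpha_i)\,\Gamma(\alpha_i+1/\nu_i)}{\Gamma(\alpha_i)\,\Gamma(k+1+\alpha_i+1/\nu_i)}.
$$
So Theorem 2 contains Theorems 3.8 and 3.9 of [1].

**Proof.** Keep the notation of Section 2, and multiply sequences coordinatewise. For some $c>0$ we have $f(k)\le k+c$ for all $k$. Hence
$$
(f\pi)(k)=\prod_{l=0}^k\frac{f(l)}{1+f(l)}\le\frac c{k+c+1},
\qquad
\delta_0-\pi=-(S-I)(f\pi).
$$
In particular $f\pi\in\ell^2$, and $\pi$ sums to $1$ by telescoping. As before, $\|\Delta\|^2\le8$.

Let $\lambda(k)$ be the probability, given $\mathcal F_n$, that a specified type-$i$ vertex with $k$ children is the next parent. Then
$$
\mathbb E[\Delta\mid\mathcal F_n]
=a(\delta_0-\pi)+(S-I)(\lambda X_n)
=(S-I)(\lambda Y_n)+R_n,
$$
where $R_n=(S-I)\big((m(n)\lambda-af)\pi\big)$.

*The remainder.* Let $D(n)$ be the total number of children of type-$i$ vertices. We have
$$
m(n)\lambda(k)=\sum_jw_j(k)h_j(\xi_n),\qquad af(k)=\sum_jw_j(k)h_j(\xi),
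$$
with the following data. The first formula also defines $\lambda(k)$ for degrees not present in the tree.

| Model | $w_j(k)$ | $h_j(x)$ | $\xi_n$ | $\xi$ |
|---|---|---|---|---|
| Weighted | $p_j\omega_{ji}$ | $x_i/\sum_l\omega_{jl}x_l$ | $(m_l(n)/n)_l$ | $(p_l)_l$ |
| Preferential | $p_jq_{ji}(k+\alpha_{ji})$ | $x_1/(x_2+\alpha_{ji}x_1)$ | $(m(n),D(n))/n$ | $(a,b)$ |

Each $h_j$ is bounded on the possible values of $\xi_n$, and is smooth and positive near $\xi$. So, for a deterministic constant $C$ and all $k$,
$$
|m(n)\lambda(k)-af(k)|\le C\|\xi_n-\xi\|\,f(k).
$$
Thus $\lambda Y_n\in\ell^2$ and $\|R_n\|\le2C\|\xi_n-\xi\|\,\|f\pi\|$.

Each coordinate of $n\xi_n$ is $0$ or $1$ plus a binomial variable with $n-K$ trials, whose success probability is the corresponding coordinate of $\xi$. Therefore $\mathbb E\|R_n\|^2\le B^2/n$ for a constant $B\ge0$.

*The cross term.* The sequence $\lambda$ is nonnegative and nondecreasing. With $y=Y_n$,
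$$
\langle y,(S-I)(\lambda y)\rangle
=\sum_k\lambda(k)y_k(y_{k+1}-y_k)
\le\frac12\sum_k\big(\lambda(k+1)y_{k+1}^2-\lambda(k)y_k^2\big)\le0 .
$$
Consequently $u_n=\mathbb E\|Y_n\|^2$ satisfies
$$
u_{n+1}\le u_n+2B\sqrt{u_n/n}+8 .
$$
Induction gives $u_n\le(2B+3)^2n$. The last two paragraphs of Section 2 now apply unchanged. ∎

## 4. Maximal degree and height

The remaining limit theorems of [1] also have short proofs in discrete time. Let $M_n$ be the largest number of children of a vertex in the CMRT. It differs from the maximal degree by at most $K$. Let $d(v)$ be the distance from $v$ to the nearest root, and let $H_n=\max_{v\le n}d(v)$.

**Theorem 3.** *The following hold almost surely.*

*(a) If all $p_i>0$ and $r=\max_i r_i$, then*
$$
\frac{M_n}{\log n}\to\frac1{\log(1+1/r)},\qquad \frac{H_n}{\log n}\to e .
$$

*(b) If $p_1=1$ and $K\ge2$, then $M_n/n\to\max_{j\ge2}q_{1j}$, and every limit point of $H_n/\log n$ lies in $[eq_{11},e]$.*

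Here $r\ge1$, because $\sum_ip_ir_i=1$. A type with $p_i=b_i=0$ can be deleted, so Theorem 3 covers every case of Theorems 3.3 and 3.4 of [1]. For $p,q\ne1$, it replaces their two bounds on $M_n/\log n$ by an exact limit. For $K\ge3$, some restriction on types with $p_i=0$ is necessary, since all newcomers could otherwise attach to a single root.

The degree argument follows Devroye and Lu [9]. The height argument is a reduction to the *uniform recursive tree* (URT), which is the case $K=1$. This section alone uses the following published facts.

- **(F1)** [10] The law of a sum of independent Bernoulli variables with means $x_s$ is within total variation distance $\sum_sx_s^2$ of the Poisson law with the same mean.
- **(F2)** [11] Throw balls independently into bins, with arbitrary distributions. For any set $V$ of bins, the occupancies $D_v$ satisfy $\mathbb P(\max_{v\in V}D_v<k)\le\prod_{v\in V}\mathbb P(D_v<k)$.
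- **(F3)** [12, Corollary 1.3] The height of a URT on $N$ vertices has mean $e\log N-\frac32\log\log N+O(1)$. It differs from its mean by at least $k$ with probability $O(e^{-k/6})$, uniformly in $N$.

**Proof of (a).** Condition throughout on the types $\tau_1,\tau_2,\dots$. Parents are then chosen independently. Vertex $s$ chooses a given earlier vertex of type $i$ with probability $x_i(s)=q_{\tau_si}/m_i(s-1)$.

For almost every type sequence, $m_i(n)\sim p_in$ and $\sum_{s\le n}q_{\tau_si}=b_in+o(n)$. So $x_i(s)=O(1/s)$. By partial summation, the number $D_v$ of children of a type-$i$ vertex $v$ at time $n$ has mean
$$
\mu_v=r_i\log(n/v)+o(\log n),\qquad\text{uniformly in }v\le n .
$$
Both $M_n$ and $H_n$ are nondecreasing. By Borel–Cantelli along powers of $2$, it suffices to prove each bound with failure probability $O(n^{-\kappa})$ for some $\kappa>0$.

*Degree, upper bound.* Put $z=1+1/r$. Then $\mathbb Ez^{D_v}\le e^{\mu_v/r}\le n^{1+o(1)}/v$. Summing over $v$ and using Markov's inequality,
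$$
\mathbb P(M_n\ge c\log n)\le n^{1-c\log z+o(1)} .
$$
This suffices for every $c>1/\log z$.

*Degree, lower bound.* Let $0<c<1/\log z$, and put
$$
k=\lceil c\log n\rceil,\qquad \gamma=1-c\log z>0,\qquad \beta=1-\frac c{1+r}.
$$
Since $\log z>1/(1+r)$, we have $0<\beta<1$. Choose $i$ with $r_i=r$. There are $(p_i+o(1))n^\beta$ vertices of type $i$ in $[n^\beta,2n^\beta]$, and each has $\mu_v=(c/z+o(1))\log n$. For these vertices, (F1) and Stirling's formula give
$$
\mathbb P(D_v=k)=e^{-\mu_v}\frac{\mu_v^k}{k!}+O(n^{-\beta})=n^{\gamma-\beta+o(1)},
$$
where we used $c-c/z=1-\beta$. By (F2), $\mathbb P(M_n<k)\le\exp(-n^{\gamma+o(1)})$.

*Height, upper bound.* Fix $\theta>e-1$. For each type, the average of $(v/n)^\theta$ over its vertices $v<n$ tends to $1/(\theta+1)<1/e$. Choose $n_0\ge K$ such that all these averages are at most $1/e$ for $n>n_0$.

Conditioning on the parent of $n$ gives, by induction, $\mathbb Ee^{d(n)}\le e^{n_0}n^\theta$ for all $n$. Hence $\mathbb P(H_n\ge c\log n)=O(n^{\theta+1-c})$. Taking $\theta$ close to $e-1$, this suffices for every $c>e$.

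*Height, lower bound.* Fix $\varepsilon\in(0,1)$, and put
$$
L=\lceil n^\varepsilon\rceil,\qquad N=\lfloor n/L\rfloor,\qquad \eta=n^{-\varepsilon/3}.
$$
Split $\{1,\dots,NL\}$ into consecutive blocks $I_1,\dots,I_N$ of length $L$. By Hoeffding's inequality and Borel–Cantelli, for almost every type sequence and all large $n$, every block has between $(1-\eta)p_iL$ and $(1+\eta)p_iL$ vertices of each type $i$.

For $v\in I_t$, let $h(v)$ be the greatest length of a downward path from $v$ whose other vertices all lie in later blocks. Let $v_t$ be the first maximiser of $h$ in $I_t$. It is determined by the parents of the vertices in later blocks.

For $t\ge2$, let $u_t$ be the nearest ancestor of $v_t$ outside $I_t$, and let $\varphi(t)<t$ be the index of its block. Then
$$
h(v_{\varphi(t)})\ge h(u_t)\ge h(v_t)+1 .
$$
So $H_n$ is at least the height of the tree on $\{1,\dots,N\}$ with parent map $\varphi$.

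Condition on the parents of all vertices in blocks after $I_t$, on the part of the ancestral line of $v_t$ inside $I_t$, and on the type of $u_t$. Then $u_t$ is uniform among the vertices of that type in $I_1\cup\dots\cup I_{t-1}$. It follows that, for every $s<t$,
$$
\mathbb P\big(\varphi(t)=s\mid\varphi(t+1),\dots,\varphi(N)\big)
\ge\frac{1-\eta}{(1+\eta)(t-1)}\ge\frac{1-2\eta}{t-1}.
$$
We can therefore generate $\varphi$ from a URT on $N$ vertices by marking each edge independently with probability $2\eta$ and redirecting only marked edges. Put $\ell=\lfloor(e-\varepsilon)\log N\rfloor$. If the URT has a downward path of length $\ell$, choose one independently of the marks. It carries a mark with probability at most $2\eta\ell$. By (F3),
$$
\mathbb P(H_n<\ell)\le\mathbb P(\text{the URT has height}<\ell)+2\eta\ell=O(n^{-\kappa})
$$
for some $\kappa>0$. Thus $\liminf H_n/\log n\ge(e-\varepsilon)(1-\varepsilon)$. Let $\varepsilon\downarrow0$.

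**Proof of (b).** As observed in [1] for $K=2$, the tree can be built from a URT on the type-1 vertices. Each vertex other than the root is independently redirected to the root of type $j\ge2$ with probability $q_{1j}$. That root then has $q_{1j}n+o(n)$ children almost surely.

Redirection increases no depth, and no number of children of a type-1 vertex. Part (a) with $K=1$ therefore gives the limit of $M_n/n$ and the upper bound on $H_n$.

For the lower bound, assume $q_{11}>0$. The type-1 root and its descendants form a tree, of size $c_n$ say, which is a URT process when observed at its growth times. The variables
$$
\zeta_n=\frac{c_{n+1}-c_n}{c_n}\in[0,1]
$$
have conditional means $q_{11}/(n-K+1)$, and hence variances $O(1/n)$. Since $\sum_n 1/(n\log^2n)<\infty$, martingale convergence and Kronecker's lemma give $\sum_{s<n}\zeta_s\sim q_{11}\log n$. This sum equals $\log c_n+O(1)$. By (a) with $K=1$,
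$$
H_n\ge(e+o(1))\log c_n=(eq_{11}+o(1))\log n. \qquad ∎
$$

## References

1. S. Bhamidi, R. Fan, N. Fraiman, A. Nobel, *Community modulated recursive trees and population dependent branching processes*, Random Structures Algorithms 60 (2022); arXiv:2004.02697.
2. J. Jordan, *Geometric preferential attachment in non-uniform metric spaces*, Electron. J. Probab. 18 (2013); arXiv:1208.4938.
3. B. Bollobás, O. Riordan, J. Spencer, G. Tusnády, *The degree sequence of a scale-free random graph process*, Random Structures Algorithms 18 (2001), 279–290.
4. N. Antunes, S. Banerjee, S. Bhamidi, V. Pipiras, *Attribute network models, stochastic approximation, and network sampling and ranking algorithms*, arXiv:2304.08565.
5. A. Ben-Hamou, N. Broutin, C. Cazaux, *Sublinear multi-type preferential attachment*, arXiv:2611.06904.
6. S. Janson, *Asymptotic degree distribution in random recursive trees*, Random Structures Algorithms 26 (2005), 69–83.
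7. H. S. Na, A. Rapoport, *Distribution of nodes of a tree by degree*, Math. Biosci. 6 (1970), 313–329.
8. D. Blackwell, *An analog of the minimax theorem for vector payoffs*, Pacific J. Math. 6 (1956), 1–8.
9. L. Devroye, J. Lu, *The strong convergence of maximal degrees in uniform random recursive trees and dags*, Random Structures Algorithms 7 (1995), 1–14.
10. L. Le Cam, *An approximation theorem for the Poisson binomial distribution*, Pacific J. Math. 10 (1960), 1181–1197.
11. D. Dubhashi, D. Ranjan, *Balls and bins: a study in negative dependence*, Random Structures Algorithms 13 (1998), 99–124.
12. L. Addario-Berry, K. Ford, *Poisson–Dirichlet branching random walks*, Ann. Appl. Probab. 23 (2013), 283–307.
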